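# Maximal decay widths of the heavy Higgs bosons in Two-Higgs-Doublet models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how broad the heavy Higgs bosons of a CP-conserving Two-Higgs-Doublet model can be if the quartic potential is non-negative and tree-level unitarity holds. For $H^+$ above 724 GeV and for $H$ above 823 GeV we obtain, in closed form, the exact maximum of the leading-order width into bosons. Both maxima are reached by the same $\mathbb Z_2$ symmetric quartic couplings. For $A$ we find a limit which is exact in the alignment limit and never more than twice the true maximum. Above 823 GeV all three particles obey $\Gamma^{\rm bos}/m\le (m_h/m)^2+(456\text{ GeV}/m)^4$. In all four Yukawa types with $1\le\tan\beta\le50$, the total leading-order widths stay below 7% of the mass for every mass above 1.3 TeV. These limits hold at each allowed parameter point and involve no prior.

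## 1 Introduction

Since the observation of a Higgs boson at 125 GeV [1], the LHC experiments have been looking for heavier scalars. A standard framework for these searches is the Two-Higgs-Doublet model (2HDM) [2], which adds a CP-even state $H$, a CP-odd state $A$ and a charged pair $H^\pm$ to the light boson $h$. Many search limits presuppose a narrow resonance, so one has to know how large the widths of these particles can become.

Chowdhury and Eberhardt [3] addressed this in a global Bayesian fit of the four types with a softly broken $\mathbb Z_2$ symmetry. Besides limits on $\beta-\alpha$ and on the mass splittings, they found $\Gamma/m\le7\%$ for masses below 1.5 TeV. This is a 95% posterior limit. It depends on the priors, and it covers neither fine-tuned points nor heavier scalars. Later fits of type II have made the heavy region more relevant: Ref. [4] has its best fit near 2 TeV, and Ref. [5] obtains $m_{H^+}\gtrsim725$ GeV.

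On the theory side, unitarity [6] has long been used to limit the 2HDM masses and couplings [7–10], also together with positivity of the potential [11,12]. The analytic work closest to ours is that of Kling, No and Su [13], who studied decays between the heavy scalars and bounded the splittings in aligned benchmark scenarios. Ref. [4] tabulates ranges of the splittings and the mixing angle from a scan. A width, however, depends on two splittings, the mixing angle and possibly a trilinear coupling at the same time. To our knowledge its maximum has not been determined.

Here we solve this problem exactly for $H^+$ and $H$, and up to a factor of at most two for $A$. The central observation is that all decays of one heavy scalar into the others, taken together, cannot exceed the largest width allowed for a single such decay. We use the bilinear formalism of Refs. [14,15].

Section 2 introduces the model and the widths. In Section 3 we turn the constraints into a matrix inequality, whose consequences for the mixing and the masses are drawn in Section 4. Section 5 treats the decay channels in groups, and Section 6 combines them into the main theorem. Our conclusions are in Section 7. Appendix A collects properties of the phase-space function.

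## 2 Model

We consider the potential

$$
\begin{aligned}
V={}&m_{11}^2|\Phi_1|^2+m_{22}^2|\Phi_2|^2-m_{12}^2(\Phi_1^\dagger\Phi_2+\text{h.c.})+\tfrac12\lambda_1|\Phi_1|^4+\tfrac12\lambda_2|\Phi_2|^4+\lambda_3|\Phi_1|^2|\Phi_2|^2\\
&+\lambda_4|\Phi_1^\dagger\Phi_2|^2+\Big[\tfrac12\lambda_5(\Phi_1^\dagger\Phi_2)^2+(\lambda_6|\Phi_1|^2+\lambda_7|\Phi_2|^2)\Phi_1^\dagger\Phi_2+\text{h.c.}\Big]
\end{aligned}\tag{2.1}
$$

with real parameters and a real neutral vacuum. The softly broken $\mathbb Z_2$ model of Ref. [3] has $\lambda_6=\lambda_7=0$. Our limits on the bosonic widths hold for any $\lambda_{6,7}$, and the points which saturate them have $\lambda_{6,7}=0$.

The lighter CP-even state is $h$, and we write $s=\sin(\beta-\alpha)$ and $c=\cos(\beta-\alpha)$. The inputs are $v=246.22$ GeV, $m_h=125.1$ GeV, $m_W=80.4$ GeV and $m_Z=91.2$ GeV. In units with $v=1$,

$$
\lambda\equiv m_h^2=0.25815,\quad m_W^2=0.10663,\quad m_Z^2=0.13720,
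$$

$$
L\equiv\frac{8\pi}{3}=8.37758,\qquad D\equiv L-\lambda=8.11943 .
$$

The decaying particle is called $\phi$, and $\mu=m_\phi^2$. Throughout we assume

$$
\mu>L+\lambda\ \ \text{ for }\phi=A,H^+,\qquad\qquad \mu\ge\tfrac43L\ \ \text{ for }\phi=H. \tag{2.2}
$$

This holds for $m_\phi\ge724$ GeV and $m_H\ge823$ GeV, respectively. No condition is put on the other two heavy masses.

For $V=W,Z$ define

$$
f_V(\delta)=\big[(\delta+m_V^2)^2-4\mu m_V^2\big]^{3/2}\quad\text{if }\ \delta\ge2\sqrt\mu\,m_V-m_V^2, \tag{2.3}
$$

and $f_V(\delta)=0$ otherwise. The standard tree-level two-body widths into bosons [2,16] add up to $\Gamma_\phi^{\rm bos}/m_\phi=X_\phi/(16\pi\mu^2)$, where

$$
\begin{aligned}
X_{H^+}&=c^2f_W(\mu-\lambda)+s^2f_W(\mu-m_H^2)+f_W(\mu-m_A^2),\\
X_A&=c^2f_Z(\mu-\lambda)+s^2f_Z(\mu-m_H^2)+2f_W(\mu-m_{H^+}^2),\\
X_H&=c^2\,Y(G)+s^2\big[f_Z(\mu-m_A^2)+2f_W(\mu-m_{H^+}^2)\big].
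\end{aligned}\tag{2.4}
$$

The decays $H\to WW,ZZ,hh$ are contained in

$$
Y(G)=\mu^3\Big[k\Big(\frac{m_W^2}{\mu}\Big)+\frac12k\Big(\frac{m_Z^2}{\mu}\Big)\Big]+\frac{\mu G^2}{2}\sqrt{1-\frac{4\lambda}{\mu}} . \tag{2.5}
$$

Here $k(x)=\sqrt{1-4x}\,(1-4x+12x^2)$, and $G$ is defined by $V\supset\frac12cG\,Hh^2$. We show in Section 4 that $H\to AA$ and $H\to H^+H^-$ are closed in the range (2.2), so the list (2.4) is complete.

## 3 Constraints and set-up

We impose two conditions:

* **Positivity.** The quartic part $V_4$ of the potential is non-negative.
* **Unitarity.** The tree-level high-energy $s$-wave amplitudes obey $|a_0|\le\frac12$. That is, the eigenvalues of the quartic scattering matrices are at most $8\pi=3L$ in modulus.

Additional constraints can only lower the maximal widths. Tree-level unitarity is one of the conditions used in Ref. [5]. Ref. [3] uses one-loop conditions instead. Conditions of that kind were found numerically to be stronger [17], but we do not rely on this.

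Let $H_1,H_2$ be the Higgs basis, in which only $H_1$ has a vacuum expectation value and the quartic couplings are called $Z_i$. Define

$$
r=\big(|H_1|^2+|H_2|^2,\ |H_1|^2-|H_2|^2,\ 2\,{\rm Re}\,H_1^\dagger H_2,\ 2\,{\rm Im}\,H_1^\dagger H_2\big),\qquad\eta={\rm diag}(1,-1,-1,-1).
$$

The vector $r$ fills the cone $r_0\ge0$, $\eta(r,r)\ge0$ [14,15]. We have $V_4=\frac12K(r,r)$ with

$$
K=\frac14\begin{pmatrix}Z_1+Z_2+2Z_3&Z_1-Z_2&2(Z_6+Z_7)&0\\Z_1-Z_2&Z_1+Z_2-2Z_3&2(Z_6-Z_7)&0\\2(Z_6+Z_7)&2(Z_6-Z_7)&2(Z_4+Z_5)&0\\0&0&0&2(Z_4-Z_5)\end{pmatrix}.
$$

The S-lemma [18] states that if a quadratic form $\eta$ takes a positive value, and $K\ge0$ wherever $\eta\ge0$, then $K-t\eta$ is positive semidefinite for some $t\ge0$. Positivity therefore provides a number $t\ge0$ with

$$
Q\equiv K-t\eta\succeq0 .
$$

From unitarity we need only the two isosinglet channels [9]. The one with non-zero hypercharge has the eigenvalue $b=Z_3-Z_4$. The one with zero hypercharge has the matrix

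$$
\begin{pmatrix}3Z_1&2Z_3+Z_4&3Z_6&3Z_6\\2Z_3+Z_4&3Z_2&3Z_7&3Z_7\\3Z_6&3Z_7&Z_3+2Z_4&3Z_5\\3Z_6&3Z_7&3Z_5&Z_3+2Z_4\end{pmatrix}.
$$

On the normalized sums and differences of the first two and of the last two states, this matrix becomes $6K-b\eta$. Hence $b\le3L$ and $6K-b\eta\preceq3L\,\mathbb 1$. With $\omega=L-t-(3L-b)/6$ we obtain

$$
0\preceq Q\preceq{\rm diag}(\omega,\,L-\omega,\,L-\omega,\,L-\omega),\qquad\omega\ge0,\qquad0\le t\le L-\omega. \tag{3.1}
$$

Let $S$ be the spatial $3\times3$ block of $Q$. Since $b=K_{00}-\sum_iK_{ii}=Q_{00}-{\rm tr}\,S+4t$, there is also the identity

$$
{\rm tr}\,S-Q_{00}=3L-6\omega-2t. \tag{3.2}
$$

Next we relate $Q$ to the masses. Write the neutral components as $H_1^0=(1+\varphi_1)/\sqrt2$ and $H_2^0=(\varphi_2+i\varphi_3)/\sqrt2$, and set

$$
x=(\varphi_1,\varphi_2,\varphi_3),\qquad e=(1,0,0),\qquad\hat x=(e\cdot x,\ x),\qquad e_0=(1,0,0,0).
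$$

The vacuum is $\bar r=\hat e/2$, and $r-\bar r=\hat x+O(x^2)$. By stationarity, the gradient of $V$ with respect to $r$ at $\bar r$ annihilates every $\hat x$. The term of $V$ linear in $r-\bar r$ is therefore proportional to $\eta(\bar r,r)=|H_2|^2$. Up to a constant,

$$
V=\nu|H_2|^2+\tfrac t2\,\eta(r,r)+\tfrac12Q(r-\bar r,r-\bar r),\qquad\nu=m_{H^+}^2-t. \tag{3.3}
$$

As $\eta(r,r)$ vanishes for neutral fields, the neutral mass matrix $M^2$ satisfies

$$
N(x,x)\equiv Q(\hat x,\hat x)=x^TM^2x-\nu\big[|x|^2-(e\cdot x)^2\big]. \tag{3.4}
$$

For unit vectors $x$, Eq. (3.1) gives

$$
0\le N(x,x)\le L-\omega+\omega(e\cdot x)^2\le L. \tag{3.5}
$$

## 4 Mixing angle and masses

Let $x_h,x_H,x_A$ be the unit mass eigenvectors, whose scalar products with $e$ are $s,c,0$. The non-zero entries of $N$ in this basis are

$$
N_{hh}=\lambda-\nu c^2,\quad N_{hH}=\nu sc,\quad N_{HH}=m_H^2-\nu s^2,\quad N_{AA}=m_A^2-\nu. \tag{4.1}
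$$

We measure the squared masses from $\nu$ by setting $y_H=m_H^2-\nu$, $y_A=m_A^2-\nu$ and $y_+=m_{H^+}^2-\nu=t$. Then

$$
0\le y_H,\,y_A,\,y_+\le L-\omega,\qquad\nu\ge\mu-L+\omega. \tag{4.2}
$$

Indeed, the ranges of $y_+$ and $y_A$ follow from (3.1) and (3.5), and they imply the limit on $\nu$ for $\phi=H^+,A$. Equation (3.5) for $x_H$ reads $m_H^2\le L+(\nu-\omega)s^2$. This implies the limit on $\nu$ for $\phi=H$, and then $y_H\le L-\omega$ in every case. Finally, $m_H^2\ge M^2_{22}\ge\nu$.

For $\phi=H$ we get $m_A^2,m_{H^+}^2\ge\nu\ge\mu-L\ge\mu/4$. This closes $H\to AA$ and $H\to H^+H^-$.

Let $n_1\le n_2$ be the eigenvalues of the CP-even block of $N$, with unit eigenvectors $x_1,x_2$. Note that $N(e,e)=Z_1=\lambda s^2+m_H^2c^2$. From (4.1),

$$
n_1+n_2=y_H+\lambda,\qquad n_1n_2=\lambda m_H^2-\nu Z_1,\qquad(\lambda-n_1)(n_2-\lambda)=\nu c^2(m_H^2-\lambda). \tag{4.3}
$$

The last relation and (3.5) show that $0\le n_1\le\lambda\le n_2\le L$. The first two relations, together with $\nu>\omega$, give

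$$
Z_1\le y_H+\lambda,\qquad Z_1\le\lambda m_H^2/\nu,\qquad\omega Z_1\le\lambda(\omega+y_H). \tag{4.4}
$$

With $p=\lambda-n_1\in[0,\lambda]$ and $q=n_2-\lambda\in[0,D]$ we have $c^2=pq/[\nu(\nu+q-p)]$. For $\nu>\lambda$ this increases with $p$ and $q$ and decreases with $\nu$. Therefore

$$
c^2\le c_+^2\equiv\frac{\lambda D}{(\mu-L)(\mu-2\lambda)}. \tag{4.5}
$$

We now estimate the left side of (3.2) in two ways, using the Cauchy–Schwarz inequality for $Q$ and $Q_{00}\le\omega$.

First, $S(x_A,x_A)=y_A$ and $S(x_2,x_2)\le L-\omega$. Since $(0,x_1)=\hat x_1-(e\cdot x_1)e_0$, we also have $S(x_1,x_1)\le(\sqrt{n_1}+\sqrt{Q_{00}})^2$. Hence

$$
2L\le5\omega+2y_++y_A+n_1+2\sqrt{n_1\omega}. \tag{4.6}
$$

Second, ${\rm tr}\,S-Q_{00}={\rm tr}\,N-2Q(e_0,\hat e)$ and $|Q(e_0,\hat e)|\le\sqrt{\omega Z_1}$. Hence

$$
3L\le6\omega+2y_++y_A+y_H+\lambda+2\sqrt{\omega Z_1}. \tag{4.7}
$$

These two inequalities prevent several decay channels from being wide open at once.

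## 5 Heavy Higgs decays

The function $f_V$ is convex and non-decreasing. Because $\mu>8.6$, we have $f_W(\delta)=0$ for $\delta\le1.8$ and $f_Z(\delta)=0$ for $\delta\le2.03$. We will linearize square roots by means of

$$
2\sqrt{xy}\le\kappa x+y/\kappa,\qquad\kappa=0.2\ \text{ or }\ 0.4. \tag{5.1}
$$

### 5.1 $H^+$ decays to $HW$ and $AW$

For $\phi=H^+$ we show that

$$
f_W(\mu-m_H^2)+f_W(\mu-m_A^2)\le f_W(L). \tag{5.2}
$$

Write the two arguments as $L-u$ and $L-u'$ with $u\le u'$. With $\tau=L-y_+\ge\omega$, the numbers $u,u'$ are $\tau+y_H$ and $\tau+y_A$ in some order. In particular $u\ge\tau\ge\omega\ge0$. Equations (4.7) and (4.4) give

$$
L\le3u+u'+\lambda+2\sqrt{\omega Z_1},\qquad\omega Z_1\le\min\{u(u'+\lambda),\ \lambda u'\}. \tag{5.3}
$$

If $L-u'\le1.8$, one channel is closed and (5.2) follows from $u\ge0$.

Otherwise $u'+\lambda<6.838$. The first entry of the minimum then gives $3u+5.23\sqrt u>1.54$, so $u>0.065$. The second entry and (5.1) give

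$$
3u+1.2\,u'\ge6.817,\qquad3u+1.4\,u'\ge7.467 .
$$

Together with $u'\ge u\ge0.065$ these inequalities define a polygonal region. The left side of (5.2) is convex and non-increasing in $u$ and $u'$, so it is largest at one of the three vertices. Rounding the vertices upwards, we find at $\mu=8.6$:

| $(L-u,\ L-u')$ | $(8.313,\ 2.86)$ | $(7.41,\ 5.13)$ | $(6.69,\ 6.69)$ |
|---|---|---|---|
| $f_W(L-u)+f_W(L-u')$ | $<563$ | $<500$ | $<555$ |

At the same $\mu$ we have $f_W(L)>564$. For fixed $\delta\le L$, the ratio $f_W(\delta)/f_W(L)$ does not increase with $\mu$, and $f_W(\delta)$ vanishes whenever $f_W(L)$ does. This proves (5.2) for all $\mu$ in (2.2).

### 5.2 $H$ and $A$ decays to a heavy scalar and a gauge boson

Let $\phi$ be $A$ or $H$, and let $\phi'$ be the other of the two. Put $\delta_0=\mu-m_{\phi'}^2$ and $\delta_+=\mu-m_{H^+}^2$. We show that

$$
f_Z(\delta_0)+2f_W(\delta_+)\le f_Z(\ell),\qquad\ell=\begin{cases}L&\text{for }\phi=A,\\D+n_1&\text{for }\phi=H.\end{cases} \tag{5.4}
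$$

In both cases $D+n_1\le\ell\le L$. By (4.2) and (4.3), $\delta_0\le y_\phi\le\ell$. Moreover,

$$
u_0\equiv L-\delta_0\ge\omega+y_{\phi'},\qquad u_+\equiv L-\delta_+\ge\omega+y_+ .
$$

Inserting $y_A\le L-\omega$ into (4.6) and taking $\kappa=0.4$ gives $L\le4.4\,u_++3.5\,n_1$. Hence

$$
\delta_+\le\frac{3.5\,\ell+3.5\,\lambda-0.1\,L}{4.4}\le0.799\,\ell. \tag{5.5}
$$

For $\phi=H$ we next use (4.6) with $n_1\le\lambda$. For $\phi=A$ we use (4.7) with $y_A\le L-\omega$ and the last inequality of (4.4). Either way,

$$
2L\le2\omega+2u_++u_0+\lambda+2\sqrt{\lambda u_0}.
$$

With $\omega\le\min(u_0,u_+)$ and $\kappa=0.2$ this becomes

$$
2\max(\delta_0,\delta_+)+2\delta_++1.2\,\delta_0\le3.2L+6\lambda<28.37. \tag{5.6}
$$

By convexity and monotonicity it suffices to check (5.4) at the three vertices of the region given by $\delta_0\le\ell$, $\delta_+\le0.799\,\ell$ and (5.6) with right side 28.37. We use $\ell>8.119$.

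* At $\delta_0=\ell$ we have $\delta_+<1.2$. The $W$ channels are closed, and the sum equals $f_Z(\ell)$.
* At $\delta_+=0.799\,\ell$ we have $\delta_0<2.03$. The $Z$ channel is closed, and (A.2) applies.
* At $\delta_0=\delta_+=28.37/5.2<0.673\,\ell$, Eqs. (A.1) and (A.2) bound the sum by $[0.673^3+(0.673/0.799)^3]f_Z(\ell)\le0.91f_Z(\ell)$.

This proves (5.4).

### 5.3 $H$ decays to $hh$, $WW$ and $ZZ$

Now $\phi=H$, so $\mu>11.17$. Define

$$
\zeta=n_1/\lambda\in[0,1],\qquad\sigma=L-n_2\in[0,D],\qquad R(G)=Y(G)-f_Z(D),
$$

and

$$
c_H^2=\frac{\lambda D}{(\mu-D)(\mu-\lambda)},\qquad G_H=3\mu-4L+6\lambda\,\frac{\mu-L}{\mu-\lambda}. \tag{5.7}
$$

The limit (5.4) grows with $\zeta$. To compensate for this we prove

$$
c^2R(G)\le c_H^2R(G_H)-225\,\lambda\zeta. \tag{5.8}
$$

**The mixing angle.** By (4.3), $\nu=\mu-D+\sigma-n_1$ and

$$
\frac{c^2}{c_H^2}=(1-\zeta)\cdot\frac{(D-\sigma)(\mu-D)}{D(\mu-D+\sigma)}\cdot\Big(1+\frac{n_1}{\nu}\Big).
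$$

The middle factor equals 1 at $\sigma=0$. Its logarithmic derivative is $-(D-\sigma)^{-1}-(\mu-D+\sigma)^{-1}\le-4/\mu$. With $\nu\ge L/3$ we obtain

$$
c^2\le c_H^2\,(1-\zeta)\exp\big(0.093\,\zeta-4\sigma/\mu\big). \tag{5.9}
$$

In particular $c^2\le c_H^2<0.07$.

**The trilinear coupling.** For $x=h\,x_h+H\,x_H$ we have $r-\bar r=\hat x+\rho/2$, where

$$
\rho=h^2(s\hat x_h-c\hat x_H+2c^2e_0)+2hH(c\hat x_h+s\hat x_H-2sc\,e_0)+O(H^2).
$$

The cubic part of (3.3) is $\frac12Q(\hat x,\rho)$. Inserting (4.1) gives

$$
G=G_0+P(\chi),\qquad G_0=(4-6c^2)\nu-\mu+2\lambda, \tag{5.10}
$$

where $P(x)=Q(\hat x,e_0)$ and $\chi=2c\,x_H-4s\,x_h$.

We have $\nu c^2=(\lambda-n_1)(D-\sigma)/(\mu-\lambda)$ and $D/(\mu-\lambda)\le\frac34$. It follows that $G_0\ge3\mu-4L+\frac32\lambda>0$ and

$$
G_0-G_H=4\sigma-4n_1+6\,\frac{n_1D+(\lambda-n_1)\sigma}{\mu-\lambda}\le4.15\,\sigma+0.5\,n_1. \tag{5.11}
$$

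For the second term of $G$ we claim

$$
|P(\chi)|\le1.6\,\sigma+9\,n_1. \tag{5.12}
$$

Note that $P(x)^2\le\omega N(x,x)$ and $|\chi|\le4$. Since $\nu\ge\mu/4$ and $s^2>0.93$,

$$
N(\chi,\chi)=16s^2\lambda+4c^2(\mu-9\nu s^2)\le16\lambda .
$$

If $n_2<16\lambda$, then $\sigma>4.2$ and $|P(\chi)|\le4\sqrt{\lambda L}<5.9$, so (5.12) holds.

If $n_2\ge16\lambda$, put $\epsilon=e\cdot x_2$. From $n_2\epsilon^2\le Z_1\le\lambda\mu/\nu\le4\lambda$ we get $|\epsilon|\le\frac12$. From $n_2(\chi\cdot x_2)^2\le N(\chi,\chi)$ we get $|\chi\cdot x_2|\le1$. Equation (3.5) for $x_2$ gives $\omega(1-\epsilon^2)\le\sigma$, so $\omega\le4\sigma/3$. Evaluating (3.1) on the vectors $(1,\pm x_2)=\pm\hat x_2+(1\mp\epsilon)e_0$ gives

$$
n_2\pm2(1\mp\epsilon)P(x_2)\le L,
$$

so $|P(x_2)|\le\sigma$. Decomposing $\chi$ along $x_1$ and $x_2$, we find

$$
|P(\chi)|\le\sigma+4\sqrt{4\sigma n_1/3}\le1.6\,\sigma+9\,n_1,
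$$

which is (5.12). Together with (5.11),

$$
|G|\le G_H+5.75\,\sigma+9.5\,n_1. \tag{5.13}
$$

**The product.** Since $k(x)\ge(1-4x)^{3/2}\ge1-6x$ and $f_Z(D)<490$,

$$
R(0)\ge1.4\mu^3-490\ge\max\big\{1.04\,\mu^3,\ 37\mu(\mu-D)\big\}. \tag{5.14}
$$

For the second entry we used $1.4\mu^2-37\mu\ge-245$, $37D>300$ and $490/\mu<44$.

The function $R$ has the form $R(0)+\gamma G^2$ with $0<\gamma\le\mu/2$. Thus

$$
\frac{d\ln R}{d|G|}\le\sqrt{\frac{\gamma}{R(0)}}\le\frac1{1.44\,\mu},
$$

and (5.13) gives $R(G)\le R(G_H)\exp(4\sigma/\mu+0.153\,\zeta)$. On multiplying by (5.9), the dependence on $\sigma$ cancels:

$$
c^2R(G)\le c_H^2R(G_H)\,(1-\zeta)e^{\zeta/4}\le c_H^2R(G_H)\big(1-\tfrac34\zeta\big).
$$

The last step holds because $(1-\zeta)e^{\zeta/4}$ is concave on $[0,1]$. By (5.14), $c_H^2R(G_H)\ge37D\lambda>300\lambda$. This proves (5.8).

## 6 Combination of all channels

**Theorem.** *Assume positivity, unitarity and (2.2). Let $c_+$, $c_H$ and $G_H$ be given by (4.5) and (5.7).*

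*(i) For the charged Higgs boson, $c^2\le c_+^2$ and*

$$
X_{H^+}\le f_W(L)+c^2f_W(\mu-\lambda). \tag{6.1}
$$

*Equality is attained for every mass and every $c^2\in[0,c_+^2]$.*

*(ii) For the heavy CP-even Higgs boson,*

$$
X_H\le(1-c_H^2)f_Z(D)+c_H^2\,Y(G_H). \tag{6.2}
$$

*Equality is attained for every mass.*

*(iii) For the CP-odd Higgs boson, $c^2\le c_+^2$ and*

$$
X_A\le f_Z(L)+c^2f_Z(\mu-\lambda). \tag{6.3}
$$

*Equality is attained at $c=0$. The maximum of $X_A$ over all $c$ lies between the larger of $f_Z(L)$ and $c_+^2f_Z(\mu-\lambda)$ and their sum.*

*Proof.* Equations (6.1) and (6.3) follow from (2.4), (5.2) and (5.4). For $H$, Eq. (5.4) gives

$$
X_H\le f_Z(D+\lambda\zeta)+c^2R(G).
$$

For $\delta\le L$ we have $f_Z'(\delta)\le3(L+m_Z^2)^2<218$. With (5.8) this yields

$$
X_H\le f_Z(D)+c_H^2R(G_H)-7\lambda\zeta,
$$

which implies (6.2).

To show that the limits are reached, choose $a_1,a_2,a_3\in[0,L]$ with sum $\Sigma\in[L,2L]$. Put $t=(3L-\Sigma)/2$ and

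$$
\lambda_1=\lambda_2=a_1,\quad\lambda_3=2t-a_1,\quad\lambda_4=a_2+a_3-2t,\quad\lambda_5=a_2-a_3,\quad\lambda_6=\lambda_7=0 .
$$

Positivity holds, because

$$
V_4=\tfrac t2\eta(r,r)+\tfrac{a_1}2\big(|\Phi_1|^2-|\Phi_2|^2\big)^2+2a_2\big({\rm Re}\,\Phi_1^\dagger\Phi_2\big)^2+2a_3\big({\rm Im}\,\Phi_1^\dagger\Phi_2\big)^2 .
$$

For $\lambda_1=\lambda_2$ the twelve scattering eigenvalues [9,13] are $3\lambda_1\pm(2\lambda_3+\lambda_4)$, $\lambda_1\pm\lambda_4$, $\lambda_1\pm\lambda_5$, $\lambda_3\pm\lambda_4$, $\lambda_3\pm\lambda_5$ and $\lambda_3+2\lambda_4\pm3\lambda_5$. Here they equal

$$
3L,\quad2\Sigma-3L,\quad6L-3\Sigma,\quad6a_i-3L,\quad3L-2\Sigma+2a_i,\quad\Sigma-2a_i\qquad(i=1,2,3).
$$

All lie in $[-3L,3L]$, so unitarity holds in every channel.

The form $Q$ has no time components, so $P=0$. Moreover $\{n_1,n_2\}=\{a_1,a_2\}$, $y_A=a_3$ and $Z_1=a_1\cos^22\beta+a_2\sin^22\beta$. The quadratic parameters of (2.1) can be traded for $v$, $\nu$ and $\beta$. The CP-even mass matrix has trace $\nu+n_1+n_2$ and determinant $n_1n_2+\nu Z_1$. For $n_1\le\lambda\le n_2$ and $\nu>\lambda$, its smaller eigenvalue equals $\lambda$ if

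$$
Z_1=\lambda+(\lambda-n_1)(n_2-\lambda)/\nu .
$$

This value lies in $[n_1,n_2]$, so a suitable $\beta$ exists. By (3.3) the vacuum is a global minimum. Equations (4.3) and (5.10) now give:

| $\phi$ | $(a_1,a_2,a_3)$ | $\nu$ | Result |
|---|---|---|---|
| $H^+$ | $(L-n,\,n,\,0)$, $0\le n\le\lambda$ | $\mu-L$ | $\mu-m_A^2=L$, $\ c^2=c_+^2(1-n/\lambda)(1-n/D)$ |
| $H$ | $(L,\,0,\,0)$ | $\mu-D$ | $\mu-m_A^2=D$, $\ c^2=c_H^2$, $\ G=G_H$ |
| $A$ | $(0,\,\lambda,\,L)$ | $\mu-L$ | $\mu-m_H^2=L$, $\ c=0$ |
| $A$ | $(L,\,0,\,L)$ | $\mu-L$ | $c^2=c_+^2$ |

Inserting these into (2.4) proves the remaining statements. ∎

The broadest $H$ and the broadest $H^+$ thus both occur at

$$
\lambda_1=\lambda_2=\lambda_3=-\tfrac12\lambda_4=\tfrac{8\pi}3,\qquad\lambda_5=0 .
$$

This is the $SU(2)$ $D$-term potential of the supersymmetric Standard Model, with its coupling raised to the unitarity limit. Accordingly, $c_H^2$ is the known supersymmetric tree-level expression for $\cos^2(\beta-\alpha)$ [16] with $m_Z^2$ replaced by $Lv^2$. Above 2.84 TeV we have $f_Z(L)=0$, and there the maximum for $A$ is exact as well. Table 1 evaluates the theorem at several masses.

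| $m_\phi$ [GeV] | 850 | 1000 | 1200 | 1500 | 2000 | 3000 |
|---|---|---|---|---|---|---|
| $H$ | 8.1 | 4.3 | 2.2 | 1.0 | 0.42 | 0.16 |
| $H^+$ | 8.8 | 4.3 | 2.0 | 0.75 | 0.20 | 0.032 |
| $A$ | 7.5–8.6 | 3.7–4.2 | 1.6–1.9 | 0.54–0.69 | 0.10–0.17 | 0.030 |

**Table 1.** Maximal $\Gamma^{\rm bos}_\phi/m_\phi$ in per cent, rounded to two digits. For $A$ we give the interval from part (iii).

A simpler limit holds for all three particles if $\mu\ge4L/3$. For $A$ and $H^+$, Eq. (A.3) shows that the second terms of (6.1) and (6.3) are at most

$$
c_+^2(\mu-\lambda)^3\le\frac{\lambda D\mu^2}{\mu-L}\le4\lambda D\mu .
$$

For $H$ we use $k\le1$ and $0<G_H<3\mu-31.9$, which give

$$
Y(G_H)/\mu\le6\mu^2-95.7\mu+509\le6(\mu-D)(\mu-\lambda).
$$

Therefore

$$
X_A,\,X_{H^+}\le f_W(L)+6\lambda D\mu,\qquad X_H\le f_Z(D)+6\lambda D\mu. \tag{6.4}
$$

Since $f_V(L)\le L^3$ and $6D<16\pi$, we arrive at

$$
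\boxed{\ \frac{\Gamma^{\rm bos}_\phi}{m_\phi}\le\Big(\frac{m_h}{m_\phi}\Big)^2+\Big(\frac{456\text{ GeV}}{m_\phi}\Big)^4\qquad\text{for }\phi=H,A,H^+\text{ and }m_\phi\ge823\text{ GeV}.\ } \tag{6.5}
$$

Finally we add the decays to third-generation fermions in the types I, II, X and Y. Dropping the threshold factors in the leading-order widths [16] gives

$$
\frac{\Gamma^{\rm ferm}_\phi}{m_\phi}\le\frac{3m_t^2\xi_t^2+3m_b^2\xi_b^2+m_\tau^2\xi_\tau^2}{8\pi v^2}, \tag{6.6}
$$

where the $\xi_f$ are the couplings relative to the Standard Model. The interference term in $H^+\to t\bar b$ does not spoil this, because $4m_t^2m_b^2|\xi_t\xi_b|\le(m_t^2+m_b^2)(m_t^2\xi_t^2+m_b^2\xi_b^2)$.

For $A$ and $H^+$ we have $|\xi_t|=\cot\beta$ and $|\xi_{b,\tau}|\le\max(\tan\beta,\cot\beta)$. For $H$ these bounds increase by at most $|c|\le c_H$, which is below 0.062 at 1.3 TeV and below 0.0443 at 1.5 TeV. The resulting limit is convex in $\tan\beta$, so only the ends of an interval need to be checked. For the running masses at these scales we take $m_t\le150$ GeV, $m_b\le2.5$ GeV and $m_\tau\le1.8$ GeV. Equations (6.6) and (6.4) then bound the fermionic and bosonic parts of $\Gamma_\phi/m_\phi$ as follows:

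| Range | $A$, $H^+$ | $H$ |
|---|---|---|
| $m_\phi\ge1.3$ TeV, $\ 1\le\tan\beta\le50$ | $4.44\%+2.10\%$ | $5.00\%+1.89\%$ |
| $m_\phi\ge1.5$ TeV, $\ 0.91\le\tan\beta\le50$ | $5.36\%+1.29\%$ | $5.80\%+1.16\%$ |

Each entry is evaluated at the lowest mass, since $c_H$ and the limits on $X_\phi/\mu^2$ decrease with $\mu$. In both ranges,

$$
\Gamma_\phi<0.07\,m_\phi\qquad\text{for }\phi=H,A,H^+\text{ in all four types.} \tag{6.7}
$$

The second range starts at the mass where the statement of Ref. [3] ends, and it contains all the $\tan\beta$ intervals obtained in that fit.

## 7 Conclusions

From positivity and tree-level unitarity we have derived the exact maximal bosonic widths of $H^+$ above 724 GeV and of $H$ above 823 GeV. The charged Higgs result is exact at every allowed value of $\beta-\alpha$, and it covers the whole type II mass range left by the fit of Ref. [5]. For $A$ the limit is exact in the alignment limit and above 2.84 TeV, and within a factor of two otherwise.

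For the $\tan\beta$ ranges given above, the 7% limit of Ref. [3] no longer needs an upper restriction on the masses. Above 1.3 TeV (1.5 TeV for $\tan\beta\ge0.91$) it holds at every allowed point, however fine-tuned. The same assumptions cannot give this limit for all lighter scalars, because at 850 GeV the bosonic width alone can exceed 7% of the mass.

We have not performed a new fit, and we do not tighten the data-driven limits of Ref. [3] on $\beta-\alpha$, on the splittings or on the widths of lighter scalars. Our statements concern leading-order two-body widths. Loop corrections and multi-body decays are not included, and they can be sizeable at the extremal points, which lie on the unitarity boundary.

## Appendix A: Properties of the phase-space function

Let $\Lambda_V(\delta)=(\delta+m_V^2)^2-4\mu m_V^2$ with $\mu\ge8.6$. For $\delta\ge0$ we have $f_V=\max(\Lambda_V,0)^{3/2}$.

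For $0\le\kappa\le1$ and $0\le\delta\le\mu$,

$$
\Lambda_V(\kappa\delta)-\kappa^2\Lambda_V(\delta)=(1-\kappa)m_V^2\big[2\kappa\delta-(1+\kappa)(4\mu-m_V^2)\big]\le0 .
$$

Hence

$$
f_V(\kappa\delta)\le\kappa^3f_V(\delta). \tag{A.1}
$$

Next let $\kappa=0.799$, $\theta=2^{-2/3}$ and $0\le\ell\le L$. Then

$$
\Lambda_W(\kappa\ell)-\theta\Lambda_Z(\ell)=(\kappa^2-\theta)\ell^2+2\ell(\kappa m_W^2-\theta m_Z^2)+(m_W^4-\theta m_Z^4)-4\mu(m_W^2-\theta m_Z^2).
$$

The two middle terms are not positive. The other two add up to at most $0.0085\,\ell^2-0.08\,\mu<0$. Hence

$$
2f_W(0.799\,\ell)\le f_Z(\ell). \tag{A.2}
$$

Finally, for $0\le\delta\le\mu$ the function $\Lambda_V(\delta)$ decreases as $m_V^2$ grows from 0 to $\mu$. Hence

$$
f_Z(\delta)\le f_W(\delta)\le\delta^3. \tag{A.3}
$$
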